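\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{MainThm}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[2D Yang-Mills Perturbation Theory as a Sum over Trees]{Two-Dimensional Yang-Mills Perturbation Theory\\ as a Sum over Trees}
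\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-dimensional Yang-Mills theory has both an exact and a perturbative definition. Nguyen compared the two on $S^2$ and $\R^2$, using the Batalin-Vilkovisky formalism to relate Coulomb gauge to holomorphic gauge. We give a short proof of his main results by a different route. With the curvature as integration variable, the Coulomb gauge expansion becomes a Gaussian average of trees, which converges by H\"older's inequality. A change of gauge then becomes a Hamiltonian flow on curvatures, and gauge independence reduces to an integration by parts in finite dimensions. We also make one correction. Our heat-kernel scheme applies the cutoff to the quartic vertex as well as to the propagators, and it needs no counterterm. If that vertex is left local, as in Nguyen's formula, we show that the limit exists but depends on the gauge-fixing metric, and that one explicit finite mass counterterm restores all of the results.
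\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a surface with area form $\sigma$, and let $G$ be a compact Lie group with an invariant inner product on its Lie algebra $\g$. The Yang-Mills action of a connection $A\in\Omega^1(\Sigma;\g)$ is
\[
 S(A)=\frac1{2\lam_0}\int_\Sigma\ev{F_A\wedge *F_A}.
\]
The basic observables are the Wilson loops $W=W_{f,\gm}=f(\mathrm{hol}_\gm(A))$, where $f=\tr\rho$ is the character of an irreducible unitary representation. We always take $\gm$ to be \emph{regular}: it is a concatenation of finitely many smoothly embedded closed arcs, and its image is a finite graph. The components of $\Sigma\setminus\gm$ are its \emph{faces}, and $|R|$ denotes the area of $R$.

There are two ways to assign an expectation to $W$. The continuum limit of the lattice theory gives a number $\ev{W}_\Sigma$ \cite{Mig,Dri,Levy}. Feynman diagrams give a formal power series in $\lam_0$ once a gauge is chosen. We write $\ev{W}_{\Sigma,C}$, $\ev{W}_{\Sigma,hol}$ and $\ev{W}_{\R^2,ax}$ for the series in Coulomb, holomorphic and axial gauge. The first two use a metric \emph{compatible} with $\sigma$, meaning that its area form is $\sigma$.\\

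\noindent\textbf{Question: }\textit{Do these series agree with one another, and do they describe the exact expectation at small coupling?}\\

The following answers are the main results of Nguyen \cite{Ngu}. All the series are defined in Section \ref{Sec:Def}.

\begin{MainThm}\label{Main1}
Let $\sigma$ be an area form on $S^2$ and let $g$ be a compatible metric.
\begin{enumerate}
\item The heat-kernel regularized Coulomb gauge series has a limit $\ev{W}_{S^2,C}$, with no counterterms. The limit does not depend on $g$. It is unchanged when $\gm$ is moved by a diffeomorphism that preserves the area of each face.
\item $\ev{W}_{S^2,hol}=\ev{W}_{S^2,C}$.
\item Let $\gm$ be simple, with faces $R_1,R_2$, and put $\varrho=\lam_0|R_1||R_2|/|S^2|$. Then $\ev{W}_{S^2,hol}$ is the Taylor series of
\begin{equation}\label{eq:gauss}
 \mathcal G(\varrho)=(2\pi\varrho)^{-\dim\g/2}\int_\g f(e^X)\,e^{-|X|^2/2\varrho}\,dX,
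\end{equation}
and $\ev{W}_{S^2}=\mathcal G(\varrho)+O(e^{-a/\lam_0})$ for some $a>0$. In particular, $\ev{W}_{S^2,hol}$ is the asymptotic series of $\ev{W}_{S^2}$.
\end{enumerate}
\end{MainThm}

On the plane, the limit $S^2\to\R^2$ is taken along area forms on $S^2=\R^2\cup\{\infty\}$ that converge locally uniformly on $\R^2$ to the flat one. For an orthonormal basis $e_a$ of $\g$, put
\[
 b_\rho=-\sum_{a,b}\tr\rho([e_a,e_b])^2 .
\]
This is positive unless $\rho$ vanishes on $[\g,\g]$, which is the abelian situation.

\begin{MainThm}\label{Main2}
Give $\R^2$ its flat area form.
\begin{enumerate}
\item The limit $\ev{W}_{\R^2,C}:=\lim_{S^2\to\R^2}\ev{W}_{S^2,C}$ exists.
\item $\ev{W}_{\R^2,hol}=\lim_{S^2\to\R^2}\ev{W}_{S^2,hol}=\ev{W}_{\R^2,C}$.
\item If $\gm$ is simple and encloses $R$, then
\[
 \ev{W}_{\R^2,hol}-\ev{W}_{\R^2}=-\tfrac1{48}\,b_\rho\,\lam_0^2|R|^2+O(\lam_0^3).
\]
Hence, when $b_\rho>0$, holomorphic gauge does not give the exact asymptotics, and axial gauge is inequivalent to holomorphic and Coulomb gauge.
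\end{enumerate}
\end{MainThm}

The choice of heat-kernel scheme in Theorem \ref{Main1} matters. We use the same regularized propagators as \cite{Ngu}, but we also place the heat operator between the two halves of the quartic vertex; see \eqref{eq:I}. The defining formula in \cite[Section 3.1]{Ngu} leaves that vertex local. We call this the \emph{local scheme}. \emph{For the local scheme without counterterms, finiteness holds, but the metric independence in Theorem \ref{Main1}(i) and the equality in Theorem \ref{Main1}(ii) are false.} The next theorem proves this and gives the repair.

\begin{MainThm}\label{Main3}
Let $U(A)=\dfrac{\log2}{16\pi}\displaystyle\sum_a\big\|[e_a,A]\big\|_{L^2}^2$.
\begin{enumerate}
\item In the local scheme the limit $\ev{W}^{loc}_{S^2,C}$ exists, with no counterterms.
\item If the finite counterterm $U$ is added to the interaction of the local scheme, the limit is $\ev{W}_{S^2,C}$. Thus the other conclusions of Theorems \ref{Main1} and \ref{Main2} hold for that scheme as well.
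\item Let $\gm$ be simple, with a face $R$, and put $\chi=1_R-|R|/|S^2|$. Then
\[
 \ev{W}^{loc}_{S^2,C}-\ev{W}_{S^2,hol}
 =\frac{\log2}{16\pi}\,b_\rho\,\lam_0^2\int_{S^2}\chi\,\Delta_g^{-1}\chi\;\sigma+O(\lam_0^3).
\]
The integral is positive and in general depends on the compatible metric $g$.
\end{enumerate}
\end{MainThm}

The proof in \cite{Ngu} has three main ingredients: an explicit cancellation among divergent one-loop diagrams, the Batalin-Vilkovisky formalism for families of gauges, and the evaluation of circular loops in \cite{GP}. We use none of them. Instead we argue in three steps.

First, we take the curvature $\xi=*F_A$ as the integration variable. The Jacobian cancels the ghosts exactly, even with the cutoff in place. What remains is a Gaussian average of the trees that express $A$ in terms of $\xi$, and no such diagram diverges. Second, we observe that the Coulomb and holomorphic slices are both Lagrangian. Moving between Lagrangian slices rotates $\xi$ pointwise by a Hamiltonian flow, which preserves the Gaussian. This gives metric independence and Theorem \ref{Main1}(ii) together. Third, we concentrate the area of each face at one point. For a simple loop the resulting connection is abelian, and \eqref{eq:gauss} can be read off.

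Several of these ideas have earlier sources. The change of variables is a Nicolai map \cite{Nic}, which Blau and Thompson used formally for this model \cite{BT}. The tree solution of the curvature equation appears in two-dimensional BF theory with point sources \cite{AI}, along with vector fields that rotate the sources; see also \cite{AT}. The symplectic form on connections is that of Atiyah and Bott \cite{AB}. Our error estimate, which uses a product of two oscillations, is modelled on the commutator estimate of \cite{CET}. The Gaussian integral \eqref{eq:gauss} was found for circles in \cite{SK,GP} and identified with the zero-instanton sector in \cite{BG}. The use of diffeomorphisms to obtain area dependence follows \cite{Ngu}. A finite mass counterterm is also what restores gauge covariance in the stochastic quantization of the model \cite{CCHS}. A nonperturbative Coulomb gauge for the Yang-Mills measure on a square was recently constructed in \cite{CKM}, which addresses regularity rather than the series studied here.

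Section \ref{Sec:Measure} recalls the exact formulas. Section \ref{Sec:Pert} carries out the three steps, and Section \ref{Sec:Asymp} finishes the proofs of Theorems \ref{Main1} and \ref{Main2}. Appendix \ref{App:Kernel} lists the standard kernel bounds that we use. Theorem \ref{Main3} is proved in Appendix \ref{App:Local} and is not needed for the other two.

\section{2D Yang-Mills Measure}\label{Sec:Measure}

Let $\Delta_G\ge0$ be the Laplacian of $G$, and let $K_t$ be the kernel of $e^{-t\Delta_G/2}$ with respect to Haar probability measure $dh$. The Yang-Mills measure gives each face $R$ of a graph the weight $K_{\lam_0|R|}$, evaluated at the holonomy around $R$ \cite{Mig,Dri,Levy}. We need it only for a simple closed curve. On the sphere, with $t_i=\lam_0|R_i|$,
\begin{equation}\label{eq:exactS2}
 \ev{W}_{S^2}=\frac1{K_{t_1+t_2}(1)}\int_G f(h)K_{t_1}(h)K_{t_2}(h)\,dh .
\end{equation}
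On the plane, with $t=\lam_0|R|$ and $\sum_a\rho(e_a)^2=-c_2$,
\begin{equation}\label{eq:exactR2}
 \ev{W}_{\R^2}=\int_G f(h)K_t(h)\,dh=e^{-tc_2/2}\dim\rho .
\end{equation}

\section{Perturbation Theory}\label{Sec:Pert}

We write $(\cdot,\cdot)$ for the complex-bilinear $L^2$ pairing and $\dd$ for the Riemannian distance. The Laplacian $\Delta$ is nonnegative, and $\Delta^{-1}$ is zero on constants. For $\g$-valued $1$-forms put
\[
 \omega(\alpha,\beta)=\int\ev{\alpha\wedge\beta},\qquad
 q(\alpha,\beta)=*[\alpha\wedge\beta],\qquad Q(A)=\tfrac12q(A,A).
\]
Then $\omega$ is skew, $q$ is symmetric, and $*F_A=*dA+Q(A)$. We regard $W$ as the power series
\[
 W(A)=\sum_{n\ge0}(-1)^n\int_{t_1<\dots<t_n}\tr\big(\rho(A(t_n))\cdots\rho(A(t_1))\big)\,dt_1\cdots dt_n,
\]
where $A(t)=A(\dot\gm(t))$ and $\gm$ is parametrized by arc length. All identities and limits of formal series are meant term by term.

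\subsection{Definitions of gauges}\label{Sec:Def}

\subsubsection{Coulomb gauge}
The fields are a $1$-form $A$ with $d^*A=0$ and two $\g$-valued ghosts $c,\bar c$ of mean zero. For $\eps>0$, both have propagator $\lam_0\Delta^{-1}e^{-\eps\Delta}$. The interaction is
\begin{equation}\label{eq:I}
 I_\eps=-\frac1{\lam_0}\Big[(Q(A),*dA)+\tfrac12\big(Q(A),e^{-\eps\Delta}Q(A)\big)+(\bar c,d^*[A,c])\Big].
\end{equation}
At $\eps=0$ this is the Faddeev-Popov interaction. For a power series $O(A)$, let $\ev{O}_\eps$ be the sum of the Feynman diagrams of $Oe^{I_\eps}$ with no external legs and no vacuum components. We set
\[
 \ev{W}_{S^2,C}=\lim_{\eps\to0}\ev{W}_\eps .
\]
The local scheme omits $e^{-\eps\Delta}$ from \eqref{eq:I}. Our scheme is the one obtained by multiplying all propagators of the first-order action $i(B,*F_A)+\frac{\lam_0}2(B,B)$ by $e^{-\eps\Delta}$ and then eliminating $B$.

\subsubsection{Holomorphic gauge}
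Here $A$ has type $(1,0)$ for the conformal structure of $g$. Then $Q(A)=0$ and the action is quadratic. The series $\ev{W}_{S^2,hol}$ is the Wick expansion of $W$ with the corresponding propagator $\lam_0P_{hol}$. Choose a conformal coordinate $z$ with $\infty\notin\gm$. The operator $*d$ maps $(1,0)$-forms bijectively onto complex functions of mean zero, with inverse
\[
 \xi\mapsto\frac{dz}{2\pi i}\int\frac{\xi(\zeta)\,\sigma(d\zeta)}{z-\zeta}.
\]
Therefore
\begin{equation}\label{eq:Phol}
 P_{hol}(z,w)=-\frac{dz\,dw}{4\pi^2}\left[\int\frac{\sigma(d\zeta)}{(z-\zeta)(w-\zeta)}
 -\frac1{|S^2|}\int\frac{\sigma(d\zeta)}{z-\zeta}\int\frac{\sigma(d\zeta)}{w-\zeta}\right].
\end{equation}
The series $\ev{W}_{\R^2,hol}$ is defined in the same way, with $P_{hol}=\frac1{4\pi}\frac{\bar z-\bar w}{z-w}\,dz\,dw$.

\subsubsection{Axial gauge}
On $\R^2$ take $A=A_0\,dx^0$. The series $\ev{W}_{\R^2,ax}$ is the Wick expansion of $W$ with propagator $-\frac{\lam_0}2|x^1-y^1|\,\delta(x^0-y^0)$.

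\subsubsection{Lagrangian gauges}
The following notion covers the first two gauges at once.

\begin{Definition}
A \emph{Lagrangian gauge} on $(S^2,\sigma)$ is a classical pseudodifferential operator $T$ of order $-1$, from scalar functions to complex $1$-forms, such that
\[
 T1=0,\qquad *dT\xi=\xi\ \text{ if $\xi$ has mean zero},\qquad \int T\xi\wedge T\eta=0\ \text{ for all }\xi,\eta .
\]
It acts on $\g$-valued functions componentwise.
\end{Definition}

Every compatible metric gives two examples,
\[
 T_g=-*d\Delta^{-1},\qquad T_{hol}=(1+i*)T_g,
\]
whose images are the Coulomb and holomorphic slices. For $T_g$ the last condition is Stokes' theorem. For $T_{hol}$ it holds because two $(1,0)$-forms have zero wedge product.

If $\alpha,\beta\in\im T$, then $\omega(\alpha,\beta)=0$ and $q(\alpha,\beta)$ has mean zero. For $\xi$ of mean zero, let $A_T(\xi)$ be the formal power series in $\xi$ that solves
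\begin{equation}\label{eq:tree}
 A=T\big(\xi-Q(A)\big).
\end{equation}
Since $Q(A)$ has mean zero, this series satisfies $*F_A=\xi$.

\subsection{Tree diagrams and finiteness}\label{Sec:Finite}

Iterating \eqref{eq:tree} writes $A_T(\xi)$ as a sum over binary trees with a copy of $\xi$ at each leaf. Insert this sum into $W$ and pair the leaves by Wick's rule for white noise of variance $\lam_0$. We call the resulting terms \emph{tree diagrams}. Such a diagram has three kinds of constituents:
\begin{itemize}
\item \emph{roots} $\gm(t_i)$, integrated against $dt_i$;
\item \emph{internal vertices} $y\in S^2$, integrated against $\sigma$, each joined to its unique parent $x$ by a \emph{$T$-edge} with kernel $T(x,y)$;
\item \emph{$P$-edges} with kernel $\lam_0P(x,y)$, where $P=TT^t$, one for each pair of leaves.
\end{itemize}
The $T$-edges form a forest. A $P$-edge from an internal vertex to itself carries the factor $\sum_a[e_a,e_a]=0$, so we discard such diagrams. Each order in $\lam_0$ has finitely many diagrams, and we denote their sum by $\ev{W}_T$. Since $Q$ vanishes on $(1,0)$-forms, $A_{T_{hol}}(\xi)=T_{hol}\xi$, and so
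\begin{equation}\label{eq:holT}
 \ev{W}_{T_{hol}}=\ev{W}_{S^2,hol}.
\end{equation}

\begin{Lemma}\label{Lem:conv}
Let $T_k,P_k$ be kernels that converge pointwise off the diagonal, with
\[
 |T_k|\le C/\dd,\qquad |P_k|\le C(1+|\log\dd|)
\]
uniformly in $k$. Then each tree diagram with edges $T_k,P_k$ is absolutely convergent, and its value tends to the value with the limiting kernels. The same holds with additional roots integrated over $S^2$, provided that no $P$-edge joins a root to itself.
\end{Lemma}

\begin{proof}
We have $\sup_x\int\dd(x,y)^{-3/2}\sigma(dy)<\infty$. Integrating out the internal vertices, children before parents, shows that the product of $1/\dd$ over the $T$-edges is in $L^{3/2}$. Both $\sigma$ and arc length on $\gm$ give a ball of radius $r$ mass $O(r)$. So each factor $1+|\log\dd|$ is in every $L^p$ with $p<\infty$, and the product of these factors is in $L^3$. By H\"older's inequality the full product is integrable, and dominated convergence applies.
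\end{proof}

By \eqref{eq:psido} and \eqref{eq:conv}, the lemma shows that $\ev{W}_T$ is finite for every Lagrangian gauge. We now identify the Coulomb gauge series with a sum of tree diagrams.

\begin{Proposition}\label{Prop:Nicolai}
Let $\xi$ be the centered Gaussian field on $\g$-valued functions of mean zero with covariance $\lam_0e^{-\eps\Delta}$. Let $A_\eps$ be the power series in $\xi$ that solves
\[
 A_\eps=T_g\big(\xi-e^{-\eps\Delta}Q(A_\eps)\big).
\]
Then $\ev{O}_\eps=\E\,O(A_\eps)$ for every polynomial $O$ that is continuous in the uniform norm.
\end{Proposition}

\begin{proof}
Let $\cY$ be the span of the first $N$ nonconstant eigenfunctions of $\Delta$, tensored with $\g$. Let $H$ equal $e^{-\eps\Delta}$ on $\cY$ and zero on its orthogonal complement. It suffices to prove the identity with $H$ in place of $e^{-\eps\Delta}$. Indeed, the regularized kernels converge in $C^\infty$ as $N\to\infty$, and the constant mode plays no role because $Q(A)$ has mean zero.

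Write $A=T_g\eta$ with $\eta\in\cY$, and $Q=Q(A)$. After the ghosts are integrated out, $\ev{O}_\eps$ is the normalized Laplace expansion at $\eta=0$ of the finite-dimensional integral
\[
 \int O(A)\,e^{-[(\eta,H^{-1}\eta)+2(\eta,Q)+(Q,HQ)]/2\lam_0}\,
 {\det}_\cY\big(1+H\Delta^{-1}d^*[A,\cdot\,]\big)\,d\eta .
\]
Substitute $\xi=\eta+HQ$, which is a local diffeomorphism at $0$. The bracket in the exponent becomes $(\xi,H^{-1}\xi)$, and $A=T_g(\xi-HQ(A))$. The Jacobian is $\det_\cY(1+HM)$, where $M\phi=q(A,T_g\phi)$. For $c,\phi\in\cY$,
\[
 (c,M\phi)=-\int\ev{[A,c]\wedge T_g\phi}=\big([A,c],d\Delta^{-1}\phi\big)=\big(\Delta^{-1}d^*[A,c],\phi\big).
\]
So the Jacobian equals the ghost determinant, and the integral becomes $\int O(A)\,e^{-(\xi,H^{-1}\xi)/2\lam_0}d\xi$.
\end{proof}

Thus $\ev{W}_\eps$ is the sum of the tree diagrams with edges
\[
 T_\eps=T_ge^{-\eps\Delta},\qquad P_\eps=T_ge^{-\eps\Delta}T_g^t .
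\]
By \eqref{eq:heatTP}, these kernels satisfy the hypotheses of Lemma \ref{Lem:conv}. Hence the limit $\eps\to0$ exists, and
\begin{equation}\label{eq:CT}
 \ev{W}_{S^2,C}=\ev{W}_{T_g}.
\end{equation}

\subsection{Independence of the gauge}\label{Sec:GI}

\begin{Theorem}\label{Thm:GI}
$\ev{W}_T$ is the same for all Lagrangian gauges $T$ on $(S^2,\sigma)$.
\end{Theorem}

\begin{proof}
Given $T_0$ and $T_1$, put $T=T_s=(1-s)T_0+sT_1$ for $0\le s\le1$, and write a dot for $\partial_s$. The forms $\dot T\xi$ are closed, hence exact, so $\int\dot T\xi\wedge\dot T\eta=0$. Thus $\int T_s\xi\wedge T_s\eta$ is affine in $s$, and it vanishes at both ends. So each $T_s$ is a Lagrangian gauge.\\

\noindent\underline{Step (i): Discretizing the noise.}
For small $\delta$, divide $S^2$ into cells of diameter at most $\delta$ and area at least $\delta^2/C$. The Voronoi cells of a maximal $\delta/2$-separated set will do. Let $\Pi$ average over each cell. By \eqref{eq:psido}, the kernels of $T\Pi$ and $T(1-\Pi)$ satisfy
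\[
 |T\Pi|\le C/(\dd+\delta),\qquad |T(1-\Pi)|\le C\min(\dd^{-1},\delta\,\dd^{-2}).
\]
Integrating the second bound in either variable gives
\begin{equation}\label{eq:small}
 \|T(1-\Pi)\|_{L^p\to L^p}\le C\delta|\log\delta|\qquad(p=1,\infty).
\end{equation}

Let $\cX$ be the finite-dimensional space of $\g$-valued functions of mean zero that are constant on cells. Give $\xi\in\cX$ the Gaussian law proportional to $e^{-(\xi,\xi)/2\lam_0}d\xi$, and put $A=A_T(\xi)$. Then $\E\,W(A)$ is the sum of the tree diagrams with edges $T$ and $(T\Pi)(T\Pi)^t$. By \eqref{eq:conv} and dominated convergence, the latter kernel is $O(1+|\log\dd|)$ and tends to $P$ off the diagonal. So $\E\,W(A)\to\ev{W}_T$ as $\delta\to0$, by Lemma \ref{Lem:conv}. It remains to show that $\E\,\partial_sW(A)\to0$ uniformly in $s$.\\

\noindent\underline{Step (ii): Changing $s$ rotates the curvature.}
Since $\xi$ is bounded, every term of $A$ lies in the Sobolev space $W^{1,4}\subset C^0$. Define the formal series of operators
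\[
 L=\big(1+Tq(A,\cdot\,)\big)^{-1},\qquad J=LT .
\]
Differentiating \eqref{eq:tree} shows that $J$ is the derivative of $A$ with respect to $\xi$, and that $\dot A=L\dot T(\xi-Q(A))$. Moreover, $J$ maps functions of mean zero bijectively onto $\im T$, with inverse $*d_A$.

Every $1$-form $\alpha\in W^{1,4}$ equals $du+T*d\alpha$ for a unique $u\in W^{2,4}\subset C^1$ of mean zero. Applying this order by order in $\xi$, we can write
\[
 \dot A=d_Au+\beta,\qquad \beta\in\im T,\qquad \int u\,\sigma=0 .
\]
The curvature $*F_A=\xi$ does not depend on $s$, so $d_A\dot A=0$. Hence $*d_A\beta=[u,\xi]$. It follows that $[u,\xi]$ has mean zero and that $\beta=J[u,\xi]$. Gauge invariance gives $DW(A)\,d_Au=0$, and therefore
\begin{equation}\label{eq:ward}
 \partial_sW(A)=DW(A)\,J[u,\xi].
\end{equation}
Next, $\omega(\beta,J\eta)=0$ for every $\eta$, since both forms lie in $\im T$. Integration by parts gives
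\begin{equation}\label{eq:u}
 (u,\eta)=-\omega(d_Au,J\eta)=-\omega(\dot A,J\eta).
\end{equation}
Differentiate this in the direction $\eta'\in\cX$ and antisymmetrize in $\eta,\eta'\in\cX$. The second derivative of $A$ drops out, and we obtain
\begin{equation}\label{eq:sym}
 (\partial_{\eta'}u,\eta)-(\partial_\eta u,\eta')
 =\omega(\dot J\eta,J\eta')-\omega(\dot J\eta',J\eta)=\partial_s\,\omega(J\eta,J\eta')=0 .
\end{equation}
In other words, $u$ is a gradient.\\

\noindent\underline{Step (iii): The rotation preserves the Gaussian.}
Put $\bar u=\Pi u$ and $v=\Pi[u,\xi]=[\bar u,\xi]$. Then $v$ has mean zero, so it is a complex vector field on $\cX$, and $(v,\xi)=0$. In an orthonormal basis $\eta_i$ of $\cX$,
\[
 \operatorname{div}v=\sum_i(\eta_i,[\bar u,\eta_i])+\sum_{i,j}([\eta_i,\eta_j],\xi)\,(\partial_{\eta_i}u,\eta_j).
\]
Each term of the first sum is zero. The second sum pairs a skew matrix with one that is symmetric by \eqref{eq:sym}, so it is zero too. Gaussian integration by parts now gives
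\[
 \E\,DW(A)Jv=\E\,\partial_v\big(W(A)\big)=\E\Big[W(A)\Big(\frac{(v,\xi)}{\lam_0}-\operatorname{div}v\Big)\Big]=0 .
\]
The remainder $[u,\xi]-v=[u-\bar u,\xi]$ is fixed by $1-\Pi$. So \eqref{eq:ward} yields
\begin{equation}\label{eq:error}
 \E\,\partial_sW(A)=\E\,DW(A)\,L\,T(1-\Pi)\,[u-\bar u,\xi].
\end{equation}

\medskip
\noindent\underline{Step (iv): The remainder is small.}
By homogeneity we may set $\lam_0=1$. Let
\[
 m=\delta\|\xi\|_\infty+\|T_0\xi\|_\infty+\|T_1\xi\|_\infty .
\]
Write $X\lesssim Y$ if each homogeneous term of $X$ is bounded by $Y$ times a polynomial in $m$ that does not depend on $s$ or $\delta$. The operators $T_0,T_1$ are bounded on $L^1$ and on $L^\infty$. By induction on the degree, $\|A\|_\infty$, $\|\dot A\|_\infty$ and the norms of $L$ on $L^1$ and $L^\infty$ are all $\lesssim1$. Also $|DW(A)\alpha|\lesssim\|\alpha\|_\infty$ for continuous $\alpha$. By \eqref{eq:u} and \eqref{eq:small},
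\[
 |(u-\bar u,\eta)|=\big|\omega\big(\dot A,LT(1-\Pi)\eta\big)\big|\lesssim\delta|\log\delta|\,\|\eta\|_{L^1},
\]
so $\|u-\bar u\|_\infty\lesssim\delta|\log\delta|$. Using \eqref{eq:small} once more, the random variable on the right of \eqref{eq:error} is
\[
 \lesssim\delta|\log\delta|\cdot\delta|\log\delta|\cdot\delta^{-1}=\delta|\log\delta|^2 .
\]

Finally, every moment of $m$ is bounded by a power of $|\log\delta|$. To see this, recall that the largest modulus among $n\geq2$ centered Gaussians of variance at most $1$ has $L^p$ norm at most $C_p\sqrt{\log n}$. There are $O(\delta^{-2})$ cells. On each cell $\delta\xi$ has variance $O(1)$. At a chosen point of each cell $T\xi$ has variance $O(|\log\delta|)$, by the bound on $T\Pi$. Within a cell $T\xi$ varies by at most $C\delta|\log\delta|\,\|\xi\|_\infty$, by \eqref{eq:psido}. This proves the moment bound, and so \eqref{eq:error} tends to zero uniformly in $s$.
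\end{proof}

By \eqref{eq:holT}, \eqref{eq:CT} and Theorem \ref{Thm:GI}, the Coulomb and holomorphic series of all compatible metrics coincide. We denote their common value by $\mathcal W(\gm,\sigma)$.

\subsection{Dependence on areas}\label{Sec:Area}

The Coulomb gauge series is built from the metric alone and does not depend on the orientation. So for every diffeomorphism $\Phi$, with area forms regarded as densities,
\begin{equation}\label{eq:natural}
 \mathcal W(\Phi(\gm),\sigma)=\mathcal W(\gm,\Phi^*\sigma).
\end{equation}

\begin{Theorem}\label{Thm:Fuchs}
Fix a conformal structure and a coordinate $z$ with $\infty\notin\gm$, and choose a point $\zeta_R$ in each face $R$. Let $X_R\in\g$ be centered and jointly Gaussian, with
\begin{equation}\label{eq:cov}
 \E\,X_R^aX_{R'}^b=\lam_0\,\delta^{ab}\Big(|R|\,\delta_{RR'}-\frac{|R||R'|}{|S^2|}\Big).
\end{equation}
Then, as formal power series in $\lam_0$,
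\begin{equation}\label{eq:Fuchs}
 \mathcal W(\gm,\sigma)=\E\,W\Big(\frac{dz}{2\pi i}\sum_R\frac{X_R}{z-\zeta_R}\Big),
\end{equation}
where a term with $\zeta_R=\infty$ is omitted.
\end{Theorem}

\begin{proof}
Choose smooth functions $0<\phi_k\le1$, each equal to $1$ near $\gm$, that tend to $0$ pointwise off $\gm$. Choose smooth probability densities $\nu_{R,k}$, compactly supported in $R$, whose supports shrink to $\zeta_R$. Define area forms
\[
 \sigma_k=\phi_k\sigma+\sum_R\Big(\int_R(1-\phi_k)\sigma\Big)\nu_{R,k}.
\]
In each face, $\sigma_k-\sigma$ has compact support and integral zero. Hence $\sigma_k-\sigma=d\alpha_k$ with $\alpha_k$ vanishing near $\gm$. Moser's flow \cite{Mos} then gives a diffeomorphism that is the identity near $\gm$ and pulls $\sigma$ back to $\sigma_k$. By \eqref{eq:natural}, $\mathcal W(\gm,\sigma)=\mathcal W(\gm,\sigma_k)$.

We compute $\mathcal W(\gm,\sigma_k)$ in the holomorphic gauge of the fixed conformal structure, which contains a metric compatible with $\sigma_k$. On $\gm\times\gm$, the propagators \eqref{eq:Phol} of the $\sigma_k$ are uniformly $O(1+|\log|z-w||)$, by \eqref{eq:conv}. For $z\ne w$ they converge to \eqref{eq:Phol} with $\sigma$ replaced by $\sum_R|R|\delta_{\zeta_R}$. Multiplied by $\lam_0$, this limit is the covariance of the connection in \eqref{eq:Fuchs}. Lemma \ref{Lem:conv} finishes the proof.
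\end{proof}

\noindent\textbf{Proof of Theorem \ref{Main1}(i) and (ii).}
Finiteness is \eqref{eq:CT}. Metric independence and (ii) were deduced above from Theorem \ref{Thm:GI}. By \eqref{eq:Fuchs}, $\mathcal W(\gm,\sigma)$ depends on $\sigma$ only through the areas of the faces. If $\Phi$ preserves those areas, then \eqref{eq:natural} gives $\mathcal W(\Phi(\gm),\sigma)=\mathcal W(\gm,\Phi^*\sigma)=\mathcal W(\gm,\sigma)$.\qed

\section{Exact Asymptotics vs.\ Perturbation Theory}\label{Sec:Asymp}

\noindent\textbf{Proof of Theorem \ref{Main1}(iii).}
For a simple loop, \eqref{eq:cov} says that $X_{R_2}=-X_{R_1}$ and that $X=X_{R_1}$ has covariance $\varrho$ times the identity. The connection in \eqref{eq:Fuchs} is then $X$ times a scalar $1$-form whose integral along $\gm$ is $\pm1$. Its holonomy is $e^{\mp X}$. Hence $\ev{W}_{S^2,hol}$ is the Taylor series of the entire function $\mathcal G(\varrho)$.

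For the exact expectation, let $j$ be the Jacobian of $\exp:\g\to G$. We use the classical formula for the Laplacian of a class function $\varphi$ \cite[Ch.~II, \S3]{Hel}. It states that near $0\in\g$,
\[
 j^{1/2}\cdot(\Delta_G\varphi)\circ\exp=(\Delta_\g-c_G)\big(j^{1/2}\cdot\varphi\circ\exp\big),
\]
where $\Delta_\g\geq0$ is the flat Laplacian and $c_G$ is a constant. Take a radial cutoff $\psi$ on $\g$ with small support, equal to $1$ near $0$. Define
\[
 k_t(e^X)=\vol(G)\,\psi(X)\,j(X)^{-1/2}\,e^{c_Gt/2}\,(2\pi t)^{-\dim\g/2}e^{-|X|^2/2t},
\]
and extend $k_t$ by zero. By the formula, $(\partial_t+\frac12\Delta_G)k_t$ vanishes wherever $\psi$ is locally constant. It is therefore uniformly $O(e^{-a/t})$ for some $a>0$. Also $k_t\to\delta_1$ as $t\to0$. Duhamel's principle gives $K_t=k_t+O(e^{-a/t})$ uniformly on $G$.

Insert this in \eqref{eq:exactS2} and use $dh=j(X)\,dX/\vol(G)$. The factors $j$, $\vol(G)$ and $e^{c_Gt/2}$ all cancel. Since $t_1t_2/(t_1+t_2)=\varrho$, we are left with \eqref{eq:gauss}, with an extra factor $\psi^2$ in the integrand, up to an exponentially small error. Removing $\psi^2$ costs another exponentially small error, because $f$ is bounded.\qed\\

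\noindent\textbf{Proof of Theorem \ref{Main2}.}
Use the standard coordinate on $\R^2=\bC$, and place the point $\zeta_R$ of the unbounded face at $\infty$. Then \eqref{eq:Fuchs} involves only the bounded faces. As $S^2\to\R^2$, their areas converge and $|S^2|\to\infty$, so the covariances \eqref{eq:cov} converge. Hence $\mathcal W(\gm,\sigma)$ has a limit that does not depend on the sequence of area forms. This proves (i) and the second equality in (ii).

To identify the limit, take area forms that are flat on larger and larger disks centered at $0$ and are rotation invariant. For $z$ in such a disk, $\int(z-\zeta)^{-1}\sigma(d\zeta)=\pi\bar z$. By partial fractions, \eqref{eq:Phol} becomes
\[
 P_{hol}(z,w)=\Big(\frac1{4\pi}\frac{\bar z-\bar w}{z-w}+\frac{\bar z\bar w}{4|S^2|}\Big)dz\,dw .
\]
This tends to the planar propagator uniformly on $\gm\times\gm$, which proves (ii).

For (iii), put $t=\lam_0|R|$ and $\rho_a=\rho(e_a)$. By (ii) and Theorem \ref{Main1}(iii), $\ev{W}_{\R^2,hol}$ is the Taylor series of $\mathcal G(t)$. This agrees with \eqref{eq:exactR2} through first order. By Wick's rule, the coefficients of $t^2$ differ by
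\[
 \frac1{24}\sum_{a,b}\tr\big(2\rho_a^2\rho_b^2+\rho_a\rho_b\rho_a\rho_b\big)-\frac18\sum_{a,b}\tr\rho_a^2\rho_b^2
 =\frac1{48}\sum_{a,b}\tr[\rho_a,\rho_b]^2=-\frac{b_\rho}{48}.
\]

Axial gauge is known to reproduce the exact expectation \cite{NguSYM}. For the inequivalence, one loop is enough, and it can be checked directly. Take a rectangle with sides $\ell_0$ and $\ell_1$ along the two axes. The axial propagator only joins points with the same $x^0$ on opposite sides, so only ladder diagrams occur. The ladder with $n$ rungs contributes $\frac{\ell_0^n}{n!}(-\lam_0\ell_1c_2/2)^n\dim\rho$. These terms sum to \eqref{eq:exactR2}, which differs from $\ev{W}_{\R^2,hol}$ when $b_\rho>0$.\qed

\section{Discussion and Further Directions}

\noindent\textit{1. Loops with self-intersections.} Nguyen conjectures that $\ev{W}_{S^2,hol}$ is the asymptotic series of $\ev{W}_{S^2}$ for every $\gm$ \cite{Ngu}. We have not proved this. Theorem \ref{Thm:Fuchs} turns it into a finite-dimensional question about the monodromy of a Fuchsian system with small Gaussian residues.\\

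\noindent\textit{2. Why does the local scheme need a counterterm?} The logarithmic divergences of the one-loop self-energy cancel, as \cite{Ngu} asserts. But in the local scheme the tadpole contains one cutoff factor and the other diagrams contain two. Their sum leaves a multiple of $\int_0^\infty(e^{-\eps r}-e^{-2\eps r})\,dr/r=\log2$. The computation in \cite[Section 3.4]{Ngu} discards finite terms. The argument in \cite[Section 3.2]{Ngu} removes the cutoff from the Batalin-Vilkovisky bracket while the attached propagators still depend on it, and this appears to be where the term is lost.\\

\noindent\textit{3. Higher genus.} Our proof uses $H^1(S^2)=0$ to make the curvature a coordinate on the gauge slice. In higher genus one would have to carry the flat connections along as extra variables. It would be interesting to know whether Theorem \ref{Thm:GI} has an equally short analogue there.

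\appendix

\section{Standard Kernel Bounds}\label{App:Kernel}

A classical pseudodifferential operator $T$ of order $-1$ on a closed surface maps $L^p$ to $W^{1,p}$ for $1<p<\infty$. Its kernel is smooth off the diagonal and satisfies
\begin{equation}\label{eq:psido}
 |T(x,y)|\le C\,\dd(x,y)^{-1},\qquad|\nabla T(x,y)|\le C\,\dd(x,y)^{-2},
\end{equation}
where $\nabla$ acts in either variable \cite[Ch.~VI]{Stein}. We also use the elementary bound
\begin{equation}\label{eq:conv}
 \int\frac{\sigma(dz)}{\dd(x,z)\,\dd(y,z)}\le C\big(1+|\log\dd(x,y)|\big).
\end{equation}

Let $p_t$ be the kernel of $e^{-t\Delta}$ on functions. Its short-time expansion, which may be differentiated \cite[Ch.~2]{BGV}, gives
\begin{equation}\label{eq:heat}
 |\nabla^kp_t|\le C_{k,N}\,t^{-1-k/2}\big(1+\dd/\sqrt t\big)^{-N}\qquad(0<t\le1)
\end{equation}
for all $k$ and $N$. It also shows that $\eps\,p_{\eps s}(\exp_x\sqrt\eps\,v,\exp_x\sqrt\eps\,v')$ converges, with its derivatives in $v$ and $v'$, to the Euclidean heat kernel at time $s$. For $t\ge1$ the spatial derivatives of $p_t$ decay exponentially. The spectral theorem gives
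\begin{equation}\label{eq:rep}
 T_\eps=-\int_\eps^\infty *d_x\,p_t\,dt,\qquad
 P_\eps=\int_\eps^\infty(t-\eps)\,(*d_x\otimes*d_y)\,p_t\,dt .
\end{equation}
Hence $T_\eps\to T_g$ and $P_\eps\to T_gT_g^t$ off the diagonal. With $r=\dd+\sqrt\eps$ and $\eps\le1$, integrating \eqref{eq:heat} gives
\begin{equation}\label{eq:heatTP}
 |T_\eps|\le\frac Cr,\qquad|\nabla T_\eps|\le\frac C{r^2},\qquad
 |P_\eps|\le C(1+|\log r|),\qquad|\nabla P_\eps|\le\frac Cr .
\end{equation}

\section{The Local Quartic Vertex}\label{App:Local}

The interaction of the local scheme is $I_\eps-V_\eps$, where
\[
 V_\eps(A)=\frac1{2\lam_0}\big(Q(A),(1-e^{-\eps\Delta})Q(A)\big).
\]
Add $\theta U$ to this interaction, with $\theta\in\{0,1\}$. By Proposition \ref{Prop:Nicolai}, the regularized expectation of $W$ is then
\begin{equation}\label{eq:ratio}
 \E\big[We^{-V_\eps+\theta U}\big]\big/\,\E\big[e^{-V_\eps+\theta U}\big],
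\end{equation}
with all functionals evaluated at $A_\eps$. This is a sum of tree diagrams with insertions of $V_\eps$ and $U$, all connected to $W$. Each order has finitely many of them.

An insertion of $U$ is a root in $S^2$ with two edges. An insertion of $V_\eps$ is a pair of roots $x,y$ with two edges each, integrated against
\[
 N_\eps(dx,dy)=\sigma(dx)\big(\delta_x(dy)-p_\eps(x,y)\,\sigma(dy)\big).
\]
A $P$-edge from $x$ or $y$ to itself gives zero. Call a $P$-edge from $x$ to $y$ \emph{direct}. An insertion has at most one direct edge, since two would disconnect it from $W$. For the same reason, no $P$-edge joins a root of $U$ to itself.

\begin{Lemma}\label{Lem:VU}
Replacing $V_\eps$ by $U$ changes each coefficient of \eqref{eq:ratio} by $o(1)$ as $\eps\to0$.
\end{Lemma}

\begin{proof}
Fix a diagram and an insertion $(x,y)$ of $V_\eps$. We identify covectors at $y$ and $x$ by parallel transport along a shortest geodesic $y_\tau$, $0\le\tau\le1$. Move every edge at $y$, other than a direct edge, to $x$. We claim that this changes the diagram by $O(\eps^{1/8}|\log\eps|^n)$ for some $n$.

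The change in the integrand is at most $\dd(x,y)$ times the average over $\tau$ of terms in which one moved edge is differentiated at $y_\tau$. Fix $x,y,\tau$ and integrate over the other variables, using \eqref{eq:heatTP}.
\begin{itemize}
\item Each undifferentiated $P$-edge is $O(|\log\eps|)$.
\item A differentiated $T$-edge integrates over its child vertex to $O(|\log\eps|)$, and the other $T$-edges integrate to $O(1)$.
\item A differentiated $P$-edge ends at a vertex $z$ other than $x,y$, and it is at most $C\eps^{-3/8}\dd(y_\tau,z)^{-1/4}$. The last factor is bounded in $L^3$ of the other variables, because $\sigma$, arc length and the marginals of $|N_\eps|$ all give balls of radius $r$ mass $O(r)$. The product of the $T$-edges is bounded in $L^{3/2}$, as in Lemma \ref{Lem:conv}.
\end{itemize}
So the integral is $O(\eps^{-3/8}|\log\eps|^n)$, uniformly in $x,y,\tau$. Since $\int\dd(x,y)\,|N_\eps|(dx,dy)=O(\eps^{1/2})$, the claim follows.

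After the move, the integrand depends on $y$ only through the direct edge. If there is none, the integral over $y$ vanishes, because $p_\eps(x,\cdot)$ has mass one. If there is one, the insertion becomes a single root $x$ with two edges and with coefficient given by the $2$-tensor
\[
 \kappa_\eps(x)=\int p_\eps(x,y)\big(P_\eps(x,x)-P_\eps(x,y)\big)\,\sigma(dy).
\]
Insert \eqref{eq:rep} and substitute $t=\eps s$ and $y=\exp_x\sqrt\eps\,v$. Third derivatives of $p_t$ are $O(t^{-5/2})$, so the integrand is dominated by $C|v|(1+|v|)^{-4}s^{-3/2}$ on $\R^2\times[1,\infty)$. Hence $\kappa_\eps$ is uniformly bounded and converges to its Euclidean value. By Fourier transform, that value is
\[
 \int_{\R^2}\frac{k^\perp\otimes k^\perp}{|k|^4}\,e^{-|k|^2}\big(1-e^{-|k|^2}\big)\frac{d^2k}{(2\pi)^2}
 =\kappa\cdot\mathrm{id},\qquad
 \kappa=\frac1{8\pi}\int_0^\infty\frac{e^{-r}-e^{-2r}}r\,dr=\frac{\log2}{8\pi}.
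\]

Treat the insertions of $V_\eps$ one after another in this way. By dominated convergence, as in Lemma \ref{Lem:conv}, each $\kappa_\eps$ may then be replaced by $\kappa\cdot\mathrm{id}$. There are four choices of the direct edge in an insertion, and they cancel the two factors $\frac12$ in $Q$. For an orthonormal coframe $\vartheta^\mu$, the resulting vertex is
\[
 \frac\kappa2\sum_{a,\mu}\int\big|q(A,e_a\vartheta^\mu)\big|^2\sigma=\frac\kappa2\sum_a\big\|[e_a,A]\big\|_{L^2}^2=U(A).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{Main3}.}
For $\theta=1$, Lemma \ref{Lem:VU} shows that \eqref{eq:ratio} tends to $\ev{W}_{S^2,C}$. This is (ii). For $\theta=0$, it gives
\[
 \ev{W}^{loc}_{S^2,C}=\lim_{\eps\to0}\E\big[We^{-U}\big]\big/\,\E\big[e^{-U}\big],
\]
and this limit exists by Lemma \ref{Lem:conv}. This is (i).

For (iii), the last formula and Theorem \ref{Main1}(ii) show that the difference in question is minus the covariance of $W$ and $U$, up to $O(\lam_0^3)$. The term of $W$ that is linear in $\xi$ involves only the central component of $\xi$, on which $U$ does not depend. So only the quadratic terms contribute at order $\lam_0^2$. We have $\int_\gm T_g\xi=\pm\int\chi\xi\,\sigma$ by Stokes' theorem, and commutators are traceless. Hence, at $\eps=0$, the quadratic terms of $W$ and $U$ are
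\[
 \frac12\tr\rho\Big(\int\chi\xi\,\sigma\Big)^2\qquad\text{and}\qquad
 \frac\kappa2\sum_a\big([e_a,\xi],\Delta^{-1}[e_a,\xi]\big).
\]
By Wick's rule their covariance is $-\frac\kappa2\,b_\rho\,\lam_0^2\,(\chi,\Delta^{-1}\chi)$. This gives the stated formula, and $(\chi,\Delta^{-1}\chi)>0$ because $\chi\ne0$ has mean zero.

To see the dependence on the metric, use cylindrical coordinates $h\in[-1,1]$ and $\varphi$ on $S^2$, with $\sigma=dh\,d\varphi$, and let $\gm$ be the equator. The metric $dh^2/w(h)+w(h)\,d\varphi^2$ is compatible whenever $w$ is smooth, positive on $(-1,1)$, and equal to $1-h^2$ near $\pm1$. The function $\phi=\Delta^{-1}\chi$ satisfies $|w\phi'|=\frac12(1-|h|)$. Therefore
\[
 (\chi,\Delta^{-1}\chi)=\frac\pi2\int_{-1}^1\frac{(1-|h|)^2}{w(h)}\,dh,
\]
which varies with $w$.\qed

\end{document}
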